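\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\title{Multiplicity and instability of steady states for a triangular cross-diffusion system: a partial proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breden and Castelli proved with computer assistance that a triangular cross-diffusion system has at least 13 positive steady states for the diffusion rate $d=0.005$, and that at least 11 of them are unstable. We look for a proof by hand, and succeed only in part. A short degree argument gives 13 positive steady states for every $d\le 0.001$, and they are all unstable if $d$ is small enough. For $d=0.005$ it gives 5 steady states, and 7 unless one of them is degenerate. The full statement for $d=0.005$ is not recovered.
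\end{abstract}

\begin{center}
{\bf \small Key words}
{\small Cross-diffusion $\cdot$ Steady states $\cdot$ Leray-Schauder degree $\cdot$ Floquet theory}
\end{center}

\begin{center}
{\bf \small AMS Subject Classification} {\small 35K59 $\cdot$ 35Q92 $\cdot$ 34B18 $\cdot$ 47H11}
\end{center}

\section{Introduction}

Competing species often share a habitat by occupying different parts of it. Linear diffusion does not explain this: on a convex domain, the two-species Lotka-Volterra competition model has no stable nonconstant equilibrium~\cite{KW}. The model of Shigesada, Kawasaki and Teramoto~\cite{SKT} lets the mobility of one species grow with the density of the other. A much studied triangular instance is
\begin{equation}
\label{eq:evolution}
\left\{
\begin{aligned}
&\partial_t u=\partial_{xx}\big((d+3v)u\big)+(5-3u-v)u, \quad &&\text{on }\R_+\times(0,1),\\
&\partial_t v=d\,\partial_{xx}v+(2-u-3v)v, \quad &&\text{on }\R_+\times(0,1),\\
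&\partial_x u=\partial_x v=0, \quad &&\text{on }\R_+\times\{0,1\}.
\end{aligned}
\right.
\end{equation}
Throughout, a \emph{steady state} is a stationary solution with $u,v>0$ on $[0,1]$. The only constant one is $(13/8,1/8)$. A steady state is \emph{unstable} if the linearization of~\eqref{eq:evolution} has an eigenvalue with positive real part, and \emph{degenerate} if $0$ is an eigenvalue.

\medskip

Nonconstant steady states of such systems have been constructed by bifurcation~\cite{MK}, by singular perturbation~\cite{MNTT} and by degree theory~\cite{LN}. Kuto~\cite{Kuto} obtained global branches, one for each mode, for a limiting system in one dimension. The bifurcation diagram of~\eqref{eq:evolution} was explored numerically in~\cite{IMN}. Breden and Castelli~\cite{BC} validated many points of this diagram. In particular, they proved that there are at least 13 steady states for $d=0.005$, of which at least 11 are unstable. Breden~\cite{B} later gave a simpler validation method, which treats the nonlinear diffusion directly. It has been extended to branches~\cite{BH} and to bifurcation points~\cite{BSW}. All these validations rely on interval arithmetic and on numerically computed solutions.

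\medskip

Our goal was to reprove the result of~\cite{BC} without a computer. \textbf{We fall short of it.} We reach the numbers 13 and 11 only for smaller values of $d$, and we obtain neither the validated diagram nor enclosures of the solutions. What we do prove holds on whole intervals of $d$, and the only arithmetic required is the evaluation of the polynomial
\begin{equation}
\label{eq:Delta}
\Delta_d(\mu)=d\Big(d+\frac38\Big)\mu^2+\Big(\frac{21}{4}d-\frac{15}{32}\Big)\mu+\frac{13}{8}.
\end{equation}
We always assume $0<d\le 0.005$. The larger root of $\Delta_d$ is written $\pi^2\kappa^2$ with $\kappa>0$, and $K$ is the largest integer strictly below $\kappa$. A steady state is said to have \emph{period $2/k$} if its even $2$-periodic extension is $2/k$-periodic. We begin with existence.

\begin{theorem}
\label{th:exists}
For each integer $k\in[\kappa/2,\kappa)$ there are two nonconstant steady states of period $2/k$, and different values of $k$ give different steady states. Hence there are at least $2\lceil K/2\rceil+1$ steady states. In particular, there are at least 5 for $d=0.005$ and at least 13 for every $d\le0.001$.
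\end{theorem}

A finer count gives a little more at the value of $d$ used in~\cite{BC}.

\begin{proposition}
\label{prop:seven}
For $d=0.005$, there are at least 7 steady states, or else some nonconstant steady state is degenerate.
\end{proposition}

The next statement concerns the spectrum.

\begin{theorem}
\label{th:unstable}
The constant steady state is unstable. Moreover, there is $d_0\in(0,0.001]$ such that, for $d\le d_0$, every steady state of period $2/k$ with $k\ge\kappa/2$ is unstable. Thus there are at least 13 unstable steady states for every $d\le d_0$.
\end{theorem}

The constant $d_0$ comes from a compactness argument and is not explicit.

\medskip

Section~\ref{sec:method} recalls the degree theory we need and credits the ideas we borrow. Section~\ref{sec:spaces} introduces the function spaces. Existence is prepared in Section~\ref{sec:frame_exist} and proved in Section~\ref{sec:res_exist}. Sections~\ref{sec:frame_inst} and~\ref{sec:res_inst} do the same for instability.

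\section{Overview of the topological method}
\label{sec:method}

We use the following standard properties of the Leray-Schauder degree~\cite[Chapter 2]{Deim}.

\begin{theorem}
\label{th:degree}
Let $\OO$ be a bounded open subset of a real Banach space, and let $F=I-C$, where $C$ is continuous on $\overline\OO$ with relatively compact range. Assume that $F$ has no zero on $\partial\OO$.
\begin{itemize}
\item[i)] The degree $\deg(F,\OO)$ is invariant under compact homotopies without zeros on $\partial\OO$.
\item[ii)] If $F$ has finitely many zeros $X$, then $\deg(F,\OO)$ is the sum of their indices $\ind(F,X)$. The index of a product map is the product of the indices.
\item[iii)] If $F$ is $\mathcal C^1$ near a zero $X$ and $DF(X)$ is invertible, then $\ind(F,X)=\sgn DF(X)$. Here $\sgn DF(X)=(-1)^\beta$, where $\beta$ is the total algebraic multiplicity of the negative eigenvalues of $DF(X)$.
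\end{itemize}
\end{theorem}

We also need the usual reduction of the index by a reflection.

\begin{lemma}
\label{lem:reduction}
Let $F=I-\G\Phi$, with $\G$ compact and linear and $\Phi$ of class $\mathcal C^1$. Assume that $\G$ and $\Phi$ commute with a bounded linear involution, whose eigenspaces for $\pm1$ are $E^\pm$. If $X\in E^+$ is an isolated zero of $F$ and $DF(X)$ is invertible on $E^-$, then
\[
\ind(F,X)=\ind(F|_{E^+},X)\,\sgn\big(DF(X)|_{E^-}\big).
\]
\end{lemma}

\begin{proof}
For small $Y\in E^+$ and $Z\in E^-$, let $F^\pm(Y,Z)$ be the components of $F(X+Y+Z)$. By symmetry $F^-(Y,0)=0$, so
\[
F^-(Y,Z)=B(Y,Z)Z,\qquad B(Y,Z)=\int_0^1\partial_ZF^-(Y,rZ)\,dr .
\]
The operator $B$ is invertible near $(0,0)$. Hence, for $r\in[0,1]$, the compact homotopy $F^+(Y,rZ)+B(rY,rZ)Z$ has no zero other than $(0,0)$ in a fixed small ball. It joins $F(X+\cdot)$ to the product of $F|_{E^+}(X+\cdot)$ and $DF(X)|_{E^-}$.
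\end{proof}

\begin{remark}
Comparing the total degree with the index of the constant state is the method of Lou and Ni~\cite{LN}, and extending solutions by reflection is classical. The count behind Proposition~\ref{prop:seven} is in the spirit of the degree for reversible periodic orbits of Fiedler and Heinze~\cite{FH}. Theorem~\ref{th:unstable} uses the mechanism that makes nonmonotone solutions of shadow systems unstable~\cite{NPY}. Our contribution lies in the explicit estimates of Section~\ref{sec:bounds} and in the resulting counts.
\end{remark}

The existence proof has three steps.
\begin{enumerate}
\item Bound all solutions, and exclude nonconstant solutions of short period.
\item Deduce that the degree is $1$ in each space of $2/k$-periodic functions.
\item Compare with the index of the constant state.
\end{enumerate}

\section{Function spaces, reflections and periods}
\label{sec:spaces}

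For $k\ge1$, let $E_k$ be the space of continuous, even, $2/k$-periodic functions $\R\to\R^2$, with the supremum norm. Translation by $1/k$ is an involution of $E_k$. Its fixed space is $E_{2k}$. Its other eigenspace, denoted $E_k^-$, is the closed span of the modes $\cos(n\pi x)\R^2$ for which $n$ is an odd multiple of $k$. Note that
\begin{equation}
\label{eq:lcm}
E_k\cap E_{k'}=E_{\operatorname{lcm}(k,k')}.
\end{equation}
The operator $\G=(1-\partial_{xx})^{-1}$ is compact on every $E_k$ and commutes with translations.

If $X\in E_1$ is nonconstant with minimal period $2\ell$, we set $X^\sharp=X(\cdot+\ell)$. This function is even, has the same minimal period, and differs from $X$. Therefore the nonconstant solutions in $E_k$ of an autonomous equation come in pairs $\{X,X^\sharp\}$.

\section{Setting for the existence of steady states}
\label{sec:frame_exist}

\subsection{Existence: the map $\bm F$}

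As in~\cite{BC}, we take $w=(d+3v)u$ as an unknown. We also put $s=3v$ and regard $u=w/(d+s)$ as a function of $X=(s,w)$. The stationary equations become
\begin{equation}
\label{eq:sw}
d\,s''=N(s,w):=s(s+u-2),\qquad w''=G(s,w):=u\Big(3u+\frac s3-5\Big).
\end{equation}
We abbreviate them as $X''=f(X)$. Steady states are exactly the positive solutions of~\eqref{eq:sw} in $E_1$. The constant one, $X_*$, has $s=3/8$ and $u=13/8$. For $0<\tau\le1$, define
\[
F_\tau(X)=X-\G\big(X-\tau f(X)\big),\qquad F=F_1.
\]
The zeros of $F_\tau$ are the solutions of $X''=\tau f(X)$. Rescaling $x$ turns a zero in $E_1$ into an even solution of~\eqref{eq:sw} of period $2\sqrt\tau$.

\subsection{Existence: the a priori bounds}
\label{sec:bounds}

In the next two lemmas, $(s,w)$ is a positive, even, $2L$-periodic solution of~\eqref{eq:sw}. Thus $s'$ and $w'$ vanish at $0$ and $L$. Integrals, means $\langle\cdot\rangle$ and $L^2$ norms are taken over $[0,L]$.

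\begin{lemma}
\label{lem:bounds}
We have $\theta\le s<2$ and $\theta<w<4$, where $\theta=\frac13\exp\big(-\frac{5L^2}{3d}\big)$.
\end{lemma}

\begin{proof}
At a maximum of $s$ we have $s+u\le2$, so $s<2$ everywhere. From $\langle G\rangle=0$ we get $3\langle u\rangle^2\le3\langle u^2\rangle\le5\langle u\rangle$, so $\langle u\rangle\le5/3$.

The function $z=s'/s$ vanishes at $0$ and $L$, and satisfies
\[
dz'=s+u-2-dz^2 .
\]
Taking means gives $\langle s\rangle\ge2-\langle u\rangle\ge1/3$. Since $dz'\le u$, integrating from either endpoint gives $|z|\le 5L/(3d)$. Hence $s\ge\theta$.

At a maximum of $w$ we have $u\le5/3$, so $w\le\frac53(2+d)<4$. At a minimum of $w$ we have $3u\ge5-s/3>3$, so $w>s\ge\theta$.
\end{proof}

\begin{lemma}
\label{lem:short}
If $d\pi^2/L^2\ge2.3$, then $(s,w)=X_*$.
\end{lemma}

\begin{proof}
Put $p=s'$ and $q=w'$. The second equation in~\eqref{eq:sw} can be written
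\[
\frac{d+s}{3u}\,w''=w-h(s),\qquad h(s)=\frac{(d+s)(15-s)}{9}.
\]
Multiplying by $w''=q'$ and integrating by parts, we obtain
\begin{equation}
\label{eq:q}
\|q\|^2\le\int h'(s)\,pq .
\end{equation}
Differentiating the first equation gives $dp''=-ap+bq$, where
\begin{equation}
\label{eq:ab}
a=-N_s=2-2s-\frac{dw}{(d+s)^2}<2,\qquad b=N_w=\frac{s}{d+s}\in(0,1).
\end{equation}
Since $0<s<2$, we have $1.2<h'(s)<5/3$, and so $|h'(s)/3-b|\le0.6$. By~\eqref{eq:q},
\[
-\int bpq=\int\Big(\frac{h'(s)}3-b\Big)pq-\frac13\int h'(s)pq
\le0.6\|p\|\|q\|-\frac13\|q\|^2\le0.27\|p\|^2 .
\]
The Poincar\'e inequality now gives
\[
\frac{d\pi^2}{L^2}\|p\|^2\le d\|p'\|^2=\int ap^2-\int bpq\le2.27\|p\|^2 .
\]
Hence $p=0$, and $q=0$ by~\eqref{eq:q}.
\end{proof}

\subsection{Existence: the constant state}

Linearize~\eqref{eq:evolution} at the constant state, in the variables $(s,u)$. On the mode $\cos(n\pi x)$ the linearization acts as $-M(n^2\pi^2)$, where
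\begin{equation}
\label{eq:M}
M(\mu)=\begin{pmatrix}
d\mu+\frac38 & \frac38\\[3pt]
\frac{13}{8}\big(\mu+\frac13\big) & \big(d+\frac38\big)\mu+\frac{39}{8}
\end{pmatrix},
\qquad \det M(\mu)=\Delta_d(\mu).
\end{equation}
Passing to the variables $(s,w)$ gives $d(d+\frac38)\det\big(\mu I+Df(X_*)\big)=\Delta_d(\mu)$.

\begin{lemma}
\label{lem:Delta}
For integers $n\ge0$, the number $\Delta_d(n^2\pi^2)$ is negative if $1\le n<\kappa$, and positive if $n=0$ or $n>\kappa$. Moreover:
\begin{itemize}
\item[i)] $4<\kappa<5$ for $d=0.005$;
\item[ii)] $\kappa>11$ for $d\le0.001$;
\item[iii)] $d\pi^2\kappa^2>1.1$ for all $d\le0.005$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\mu>0$, $\Delta_d(\mu)$ increases with $d$, and $\Delta_d(0)>0$. The polynomial
\[
\Delta_{0.005}(\mu)=0.0019\mu^2-0.4425\mu+1.625
\]
is negative at $\mu=9$ and $\mu=160$, and positive at $\mu=240$. As $9<\pi^2$, $16\pi^2<160$ and $25\pi^2>240$, this proves the first sentence and i). For ii), note that $121\pi^2<1200$ and
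\[
\Delta_{0.001}(1200)=541.44-556.2+1.625<0 .
\]
Finally, $\Delta_d(1.1/d)=8.61-0.061875/d<0$, which gives iii).
\end{proof}

\subsection{Existence: the degree}

Let $\theta_1$ be the constant of Lemma~\ref{lem:bounds} for $L=1$, and set
\[
\OO_k=\{(s,w)\in E_k:\ \theta_1/2<s<5,\ \ \theta_1/2<w<5\}.
\]

\begin{proposition}
\label{prop:degree}
For every $k\ge1$, the set $\OO_k$ contains all steady states of period $2/k$, and $\deg(F|_{E_k},\OO_k)=1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bounds}, all positive zeros of $F_\tau$ in $E_k$ lie in $\OO_k$, for $0<\tau\le1$. The degree is therefore independent of $\tau$. For small $\tau$, Lemma~\ref{lem:short} shows that $X_*$ is the only zero.

On the mode $\cos(n\pi x)\R^2$, the derivative $DF_\tau(X_*)$ acts as the matrix
\begin{equation}
\label{eq:block}
\frac{n^2\pi^2I+\tau Df(X_*)}{1+n^2\pi^2},
\end{equation}
whose determinant has the sign of $\Delta_d(n^2\pi^2/\tau)$. An invertible real matrix has an odd number of negative eigenvalues exactly when its determinant is negative. For $\tau<\kappa^{-2}$ all these determinants are positive, so the index of $X_*$ is $1$.
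\end{proof}

\section{Results on the existence of steady states}
\label{sec:res_exist}

\begin{proof}[Proof of Theorem~\ref{th:exists}]
Let $k\in[\kappa/2,\kappa)$, and suppose that $X_*$ is the only zero of $F$ in $\OO_k$. By Proposition~\ref{prop:degree}, its index is $1$ both in $E_k$ and in $E_{2k}$. The space $E_k^-$ carries the modes $n=k,3k,5k,\dots$, and $k<\kappa<3k$. By~\eqref{eq:block} and Lemma~\ref{lem:Delta}, $DF(X_*)$ is invertible on $E_k^-$, with sign $-1$. Lemma~\ref{lem:reduction} then gives $1=-1$. So $E_k$ contains a nonconstant steady state $X$, and with it a second one, $X^\sharp$.

Now let $k<k'$ be two integers in $[\kappa/2,\kappa)$, and let $l$ be their least common multiple. Since $k'<2k$, the integer $k$ does not divide $k'$. Hence $l\ge2k'>2k$, and so $l\ge3k\ge3\kappa/2$. By Lemma~\ref{lem:Delta}\,iii),
\[
d\pi^2l^2>\tfrac94\cdot1.1>2.3 .
\]
By~\eqref{eq:lcm} and Lemma~\ref{lem:short}, the only steady state in $E_k\cap E_{k'}$ is $X_*$. The pairs found above are therefore disjoint.

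The admissible integers are $k=\lfloor K/2\rfloor+1,\dots,K$, and there are $\lceil K/2\rceil$ of them. By Lemma~\ref{lem:Delta}, $K=4$ for $d=0.005$, and $K\ge11$ for $d\le0.001$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seven}]
Suppose that there are fewer than 7 steady states and that the nonconstant ones are nondegenerate. Since these come in pairs, the complete list is $X_*$, a pair $X_3,X_3^\sharp\in E_3$, and a pair $X_4,X_4^\sharp\in E_4$. Each nonconstant state has index $\pm1$ in every $E_k$ that contains it. The index of $X_*$ in $E_k$ is $(-1)^{\lfloor4/k\rfloor}$. Proposition~\ref{prop:degree} therefore gives:
\begin{equation}
\label{eq:sum}
\text{in each of $E_1$, $E_2$, $E_6$, the indices of the nonconstant states add up to $0$.}
\end{equation}

By Lemma~\ref{lem:short}, $E_l$ contains no nonconstant steady state for $l\ge7$. So $X_4$ has minimal period $1/2$, and $X_3$ has minimal period $2/3$ or $1/3$. In the latter case, $X_3$ and $X_3^\sharp$ would be the only nonconstant states in $E_6$. Being exchanged by the translation by $1/6$, they would have the same index there, contrary to~\eqref{eq:sum}.

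Thus $X_3$ has minimal period $2/3$. Then $X_3^\sharp=X_3(\cdot+1)$, so $X_3$ and $X_3^\sharp$ have the same index in $E_1$, and neither lies in $E_2$. By~\eqref{eq:sum}, $X_4$ and $X_4^\sharp$ have opposite indices in $E_2$.

For $Y\in E_1^-$, put
\[
TY=Y(\cdot+\tfrac14)+Y(\cdot-\tfrac14).
\]
Since $Y(\cdot+1)=-Y$, we have $T^2=2I$, so $T$ is an automorphism of $E_1^-$. It commutes with $\G$, and $X_4(\cdot\pm\frac14)=X_4^\sharp$. Hence $T\,DF(X_4)=DF(X_4^\sharp)\,T$ on $E_1^-$, and the two derivatives have the same sign there. By Lemma~\ref{lem:reduction}, the indices of $X_4$ and $X_4^\sharp$ are also opposite in $E_1$. The four indices in $E_1$ then add up to $\pm2$, which contradicts~\eqref{eq:sum}.
\end{proof}

\begin{remark}
For $k<\kappa/2$, a solution in $E_k$ may have a smaller period and may already have been counted. This is where the argument stops. To reach 13 for $d=0.005$ one would have to tell apart solutions with the same symmetries, which our estimates do not do.
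\end{remark}

\section{Setting for the instability of steady states}
\label{sec:frame_inst}

\subsection{Instability: the eigenvalue problem}

Let $\eta$ and $\zeta$ be the variations of $s$ and $w$. The variation of $u$ is $(\zeta-u\eta)/(d+s)$. With $a$ and $b$ as in~\eqref{eq:ab}, the eigenvalue problem for~\eqref{eq:evolution} reads
\begin{equation}
\label{eq:eigen}
\left\{
\begin{aligned}
d\,\eta''&=(\lambda-a)\eta+b\zeta,\\
\zeta''&=\Big(G_s-\frac{\lambda u}{d+s}\Big)\eta+\Big(G_w+\frac{\lambda}{d+s}\Big)\zeta,
\end{aligned}
\right.
\end{equation}
with Neumann conditions at $0$ and $1$.

\begin{lemma}
\label{lem:floquet}
Consider a steady state of period $2/k$, and let $\rho^k=1$, $\rho\neq\pm1$. If~\eqref{eq:eigen} has a nonzero solution $Y=(\eta,\zeta)$ on $\R$ with $Y(x+2/k)=\rho Y(x)$, then $\lambda$ is an eigenvalue.
\end{lemma}

\begin{proof}
The coefficients are even, so $Y(-x)$ is also a solution. Its multiplier is $\rho^{-1}\ne\rho$, so $Y(x)+Y(-x)$ does not vanish identically. This sum is even and $2$-periodic, hence satisfies the Neumann conditions.
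\end{proof}

\subsection{Instability: the limit $\bm{d\to0}$}

\begin{lemma}
\label{lem:limit}
Let $d_j\to0$, and let $(s_j,w_j)$ be a nonconstant steady state for $d=d_j$, of period $2/k_j$ with $k_j\ge\kappa(d_j)/2$. Use the variable $y=x/\sqrt{d_j}$, in which the period is $2\Lambda_j$ with $\Lambda_j=1/(k_j\sqrt{d_j})$. Along a subsequence, $\Lambda_j\to\Lambda>0$ and $(s_j,w_j)\to(s,W)$ locally uniformly, where $s>0$ and $W$ is a constant. Moreover, the self-adjoint problem
\begin{equation}
\label{eq:scalar}
\eta''+(2-2s)\eta=\lambda\eta,\qquad \eta(2\Lambda)=i\eta(0),\quad\eta'(2\Lambda)=i\eta'(0),
\end{equation}
has a positive eigenvalue.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:short} and Lemma~\ref{lem:Delta}\,iii) give
\[
\pi/\sqrt{2.3}<\Lambda_j<2\pi/\sqrt{1.1}<6 .
\]
By Lemma~\ref{lem:bounds}, $s_j$ and $w_j$ take values in $[e^{-60}/3,4]$. In the variable $y$ the equations are $s_j''=N$ and $w_j''=d_jG$, with $N$ and $G$ uniformly bounded. The Arzel\`a-Ascoli theorem gives an even, $2\Lambda$-periodic limit $(s,W)$, with $W$ constant and
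\[
s''=s^2-2s+W .
\]

The largest eigenvalue $\alpha$ of~\eqref{eq:scalar} is the maximum of
\[
Q(\eta)=\int_0^{2\Lambda}\big((2-2s)|\eta|^2-|\eta'|^2\big)\,dy\ \Big/\int_0^{2\Lambda}|\eta|^2\,dy
\]
over nonzero $\eta\in H^1(0,2\Lambda)$ with $\eta(2\Lambda)=i\eta(0)$.

If $s$ is not constant, take $\eta=s'$ on $[0,\Lambda]$ and $\eta=0$ on $[\Lambda,2\Lambda]$. Since $s'''+(2-2s)s'=0$, we have $Q(\eta)=0$. An eigenfunction cannot vanish on an interval, so $\eta$ is not a maximizer, and $\alpha>0$.

If $s$ is constant, then $u=W/s$ satisfies $s+u=2$. The identity $\langle G\rangle=0$ passes to the limit and gives $3u+s/3=5$. So $s=3/8$, and
\[
\alpha\ge Q\big(e^{i\pi y/(4\Lambda)}\big)=\frac54-\frac{\pi^2}{16\Lambda^2}\ge\frac54-\frac{2.3}{16}>0 .\qedhere
\]
\end{proof}

\section{Results on the instability of steady states}
\label{sec:res_inst}

\begin{proof}[Proof of Theorem~\ref{th:unstable}]
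By~\eqref{eq:M} and Lemma~\ref{lem:Delta}, the matrix $-M(\pi^2)$ has negative determinant. It thus has a positive eigenvalue, and the constant state is unstable.

Suppose that the second assertion fails for every $d_0$. Then there is a sequence as in Lemma~\ref{lem:limit}, none of whose terms is unstable. We pass to the subsequence given by that lemma. By Lemma~\ref{lem:Delta}\,iii), $k_j\to\infty$, so
\[
\rho_j=\exp\big(2\pi i\lfloor k_j/4\rfloor/k_j\big)\longrightarrow i .
\]

Write~\eqref{eq:eigen} in the variable $y$, and let $P_j(\lambda)$ be its $4\times4$ monodromy matrix over $[0,2\Lambda_j]$. The coefficients converge, locally uniformly in $(y,\lambda)$, to those of the triangular system
\[
\eta''=(\lambda-2+2s)\eta+\zeta,\qquad\zeta''=0 .
\]
Let $P(\lambda)$ be the $2\times2$ monodromy matrix of the scalar equation in~\eqref{eq:scalar}. Both multipliers of $\zeta''=0$ are equal to $1$. The entire functions $\det(P_j(\lambda)-\rho_jI)$ therefore converge locally uniformly to
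\[
(1-i)^2\det\big(P(\lambda)-iI\big).
\]
The zeros of this limit are the eigenvalues of~\eqref{eq:scalar}. So it is not identically zero, and by Lemma~\ref{lem:limit} it vanishes at some $\alpha>0$. Hurwitz's theorem gives $\lambda_j\to\alpha$ with $\det(P_j(\lambda_j)-\rho_jI)=0$ for large $j$. By Lemma~\ref{lem:floquet}, $\lambda_j$ is then an eigenvalue of the $j$-th steady state. Its real part is eventually positive, which is a contradiction.

The last assertion now follows from Theorem~\ref{th:exists}.
\end{proof}

\end{document}
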